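# (8,0) Supercharge cohomology and symmetry enhancement for arbitrarily many type I′ D-particles

Claude

*Autonomous unpublished manuscript*

**ABSTRACT:** We compute the cohomology of a supercharge in the (8,0) quantum mechanics of $n$ D-particles near an orientifold plane. For every $n$ it is determined in the sectors that become massless at the points with $E_1,\dots,E_6$ and $SU(N+1)$ symmetry, including $SU(9)$. It is exactly the Fock space of the extra vector multiplets, so there are no further states, not even pairs that would cancel in the Witten index. At the $E_7$ and $E_8$ points the cohomology is not a Fock space. There we show that for $n=2$ it is the kernel of the exceptional Lie bracket. These two points remain open for $n\ge3$.

## 1 Introduction

Duality with the heterotic string requires the gauge symmetry of type I′ theory to be enhanced at special positions of the D8-branes [1]. The extra vector multiplets carry D-particle charge, so they should be visible in the $O(n)$ quantum mechanics of $n$ D-particles near an orientifold plane [2–5]. Bachas, Green and Schwimmer [6] identified them with states bound to the plane, using the exact spectrum for $n=1$ and a Born–Oppenheimer treatment of $n=2$. As they explained, that treatment does not settle stability at threshold or the fate of states with $n>2$.

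Later work has concentrated on the Witten index [7,8]. For $N\le7$ D8-branes, Hwang, Kim, Kim and Park [8] proposed, and checked for small $n$, the generating function

$$
{\rm PE}\left[-\frac{q\,{\rm ch}\,S+q^2\,{\rm ch}\,S_2}{\prod_{\alpha=1}^4(1-q_\alpha)}\right],\qquad q_1q_2q_3q_4=1 .\tag{1}
$$

Here PE is the plethystic exponential and $S$ is a half-spinor of $SO(2N)$. The space $S_2$ is zero for $N\le5$, a singlet for $N=6$ and a vector for $N=7$.

An index, even if known to all orders, cannot exclude states that cancel in pairs. Nor does it show how the multiplets interact. We will therefore compute the cohomology itself. Related complexes for unitary groups have been studied in [9–11]. In particular, Cao [10] proves a Poincaré–Birkhoff–Witt theorem for their cohomology and finds the character of its generators. The invariant functions of commuting symmetric matrices are also known [12]. We know of no calculation of the cohomology of the orthogonal model.

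In section 2 we will define the complex and assign to each cohomology class a wave function of $n$ separated particles. The main result, Theorem 1, says that this assignment is an isomorphism for $N\le5$, and for every $N$ in a sector with at most $n$ strings. We then solve the case $n=2$ for all $N$. This shows that the bound $N\le5$ is sharp and produces the brackets of $E_7$ and $E_8$. Theorem 1 is proved in section 3. In section 4 we apply it to the points of enhanced symmetry and state what is left unproved.

## 2 D-particles on an orientifold plane

### 2.1 The supercharge complex

Put $V=\mathbb C^n$, $G=GL(V)$ and $K=O(n,\mathbb C)$. Split $\mathfrak g=\mathfrak k\oplus\mathfrak p$ into antisymmetric and symmetric matrices, and set $\langle a,b\rangle=-\frac12{\rm tr}\,ab$.

A null combination of the eight supercharges of [6] preserves $SU(4)\subset SO(8)$. The eight symmetric coordinates combine into $B_1,\dots,B_4\in\mathfrak p$. Six of the gauginos become odd variables $\xi_1,\xi_2,\xi_3\in\mathfrak k$ and their conjugates. In the usual (0,2) form [13] the supercharge is $e^{-\mathcal U}(\bar\partial_B+d_\Phi+Q)e^{\mathcal U}$. Here $\Phi$ is the coordinate transverse to the plane, $\mathcal U\propto{\rm tr}\,\Phi\sum_\alpha[B_\alpha,B_\alpha^\dagger]$, and

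$$
Q=\Big\langle[B_4,B_i],\frac{\partial}{\partial\xi_i}\Big\rangle+\frac12\epsilon_{ijk}\langle\xi_i,[B_j,B_k]\rangle ,\tag{2}
$$

with $i,j,k$ summed from 1 to 3. The Jacobi identity gives $Q^2=0$. Since $Q$ is Clifford multiplication by the commutators $[B_\alpha,B_\beta]$, it commutes with $SL(4)={\rm Spin}(6)$.

On wave functions of the form $e^{-\mathcal U}$ times a polynomial, the Poincaré lemma eliminates $\bar B$, $\Phi$ and their partners. What remains is the $\mathbb Z_2$-graded complex

$$
C(\rho)=\big(\mathbb C[B_1,\dots,B_4]\otimes\Lambda[\xi]\otimes\rho\big)^K .\tag{3}
$$

The representation $\rho$ is the state space of the fermionic strings joining the D-particles to the D8-branes, and taking invariants imposes Gauss' law. For $N$ D8-branes and their images, $\rho=\Lambda(V\otimes\mathbb C^N)$, possibly twisted by $\det$.

We take the cohomology $H(\rho)$ of (3) as the definition of the space of BPS states. It includes freely moving particles, and we make no claim about normalizability.

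### 2.2 Separated D-particles

Diagonal matrices describe particles at points $z_1,\dots,z_n\in\mathbb C^4$. They are preserved by the permutation group $\mathfrak S_n$ and by the group $Z=\mathbb Z_2^n$ of diagonal signs. Write $z_{rs}=z_r-z_s$, and let $\Delta_\alpha$ be the discriminant of $B_\alpha$. Define

$$
\Omega=\prod_{r<s}\Big(z^4_{rs}-\tfrac12\epsilon_{ijk}\,z^i_{rs}\,\xi^{rs}_j\xi^{rs}_k\Big),\tag{4}
$$

$$
F(\rho)=\big(\mathbb C[z_1,\dots,z_n]\otimes\rho^Z\otimes{\rm sgn}\big)^{\mathfrak S_n}.\tag{5}
$$

**Lemma 1.** *On diagonal matrices a closed element of $C(\rho)$ equals $f\,\Omega$ with $f\in F(\rho)$. The resulting map $\Psi:H(\rho)\to F(\rho)$ becomes an isomorphism when any one of the $\Delta_\alpha$ is inverted.*

*Proof.* The operator $Q$ vanishes on diagonal matrices, so exact elements restrict to zero. Differentiating $Q\omega=0$ with respect to the entry $B_k^{rs}$ gives

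$$
\big(z^4_{rs}\,\partial/\partial\xi_k^{rs}+\epsilon_{ijk}\,\xi_i^{rs}z^j_{rs}\big)\,\omega(z)=0 .
$$

When all $z^4_{rs}\ne0$, these equations determine $\omega(z)$ from its value at $\xi=0$, and they are solved by $\Omega$. The coefficient $f$ is a polynomial, because $\Omega$ vanishes only in codimension four. It lies in (5) because $\Omega$ is $Z$-invariant and alternating.

If $\Delta_4$ is inverted, $B_4$ can be diagonalized by $K$, with residual group $Z\rtimes\mathfrak S_n$. The first term of (2) then becomes the Koszul resolution of the locus where $B_1,B_2,B_3$ are diagonal. Filtering by degree in $\xi$, we see that restriction to this locus at $\xi=0$ is a quasi-isomorphism. This proves the claim for $\Delta_4$. The other cases follow from $SL(4)$ symmetry, under which $\Omega$ is invariant. ∎

The issue is therefore what happens when particles coincide. We say that a representation of $K$ has *level at most $\ell$* if its charges under rotations of a two-plane lie between $-\ell$ and $\ell$. For example, $\Lambda(V\otimes\mathbb C^N)$ has level at most $N$.

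**Theorem 1.** *For every $n$, the map $\Psi$ is an isomorphism in each of the following cases:*

*(a) $\rho=\sigma\otimes\tau$, where $\sigma$ has level at most 3 and $\tau$ has level at most 2;*

*(b) $\rho$ is a summand of a sum of copies of $V^{\otimes k}\otimes\det$, with $k\le n$.*

*In particular, writing $\mathbb C[z]$ for the polynomials on $\mathbb C^4$,*

$$
H\big(\Lambda(V\otimes\mathbb C^N)\big)=\Lambda^n\big(S\otimes\mathbb C[z]\big)\qquad(N\le5),\tag{6}
$$

*and for every $N$*

$$
H\big(\Lambda^k(V\otimes\mathbb C^N)\otimes\det\big)=\begin{cases}0&k<n,\\ \Lambda^n(\mathbb C^N\otimes\mathbb C[z])&k=n.\end{cases}\tag{7}
$$

The formulae follow from (5). In (6) we have $\rho^Z=S^{\otimes n}$ with $S=\Lambda^{\rm even}\mathbb C^N$. In (7) a $Z$-invariant state has an odd number of strings on each particle. The exterior powers correspond to the minus sign in (1): in this cohomology a vector multiplet is represented by one odd field.

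Section 3 will establish the following statement.

**Proposition 1.** *In cases (a) and (b), $\Delta_1$ acts injectively on $H(\rho)$, and $\Delta_2$ acts injectively on $H(\rho)/\Delta_1H(\rho)$.*

This implies the theorem. By Lemma 1, the first assertion makes $\Psi$ injective. Given $f\in F(\rho)$, the same lemma provides classes $a,b$ with $\Psi(a)=\Delta_1^mf$ and $\Psi(b)=\Delta_2^mf$. Then $\Delta_2^ma=\Delta_1^mb$. The second assertion shows that $a$ is divisible by $\Delta_1^m$, and the quotient maps to $f$.

### 2.3 Two D-particles and the exceptional brackets

For $n=2$ the problem can be solved for any number of D8-branes. The space $\Lambda(V\otimes\mathbb C^N)$ is then isomorphic to $\Lambda(\mathbb C^{2N})$, with $\Lambda^{N\pm l}$ carrying $SO(2)$ charge $\pm l$. Taking $Z$-invariants gives

$$
S\otimes S=\bigoplus_{j\ge0}\Lambda^{N-2j}\mathbb C^{2N},
$$

where only one half of the term $j=0$ is present.

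**Theorem 2.** *For $n=2$ and every $N$, the map $\Psi$ is injective. Its image consists of the elements of $\Lambda^2(S\otimes\mathbb C[z])$ whose $j$-th component vanishes to order at least $j-1$ at $z_1=z_2$.*

*Proof.* The traces of the $B_\alpha$ decouple. Their traceless parts are two vectors $a,b\in U=\mathbb C^4$ of charges $\pm2$. The even and odd halves of $\Lambda[\xi]$ are $U$ and $U^*=\Lambda^3U$. Up to constants, $Q$ acts by

$$
u\mapsto a\wedge b\wedge u,\qquad \zeta\mapsto\zeta(a)\,b-\zeta(b)\,a .
$$

We use the exactness of the Buchsbaum–Rim complex of a generic $2\times4$ matrix [14]. It says that the first map has kernel freely generated by $a$ and $b$, and image defined by $\zeta(a)=\zeta(b)=0$. The odd cohomology therefore vanishes. Before imposing Gauss' law, the even cohomology is generated by $a$ and $b$ with relations $a_\alpha\,b=b_\alpha\,a$.

By these relations, a monomial of degree $d$ times a generator depends only on its $d$ symmetrized indices and on how many of its $d+1$ letters are $a$'s. Charge $\pm2j$ thus occurs exactly when $d\ge j-1$ and $d\equiv j-1$ mod 2. On diagonal matrices $a=b\propto z_{12}$, so $\Psi$ sends the classes of a given charge bijectively to the monomials of these degrees in $z_{12}$. For $j=0$ this injectivity also shows that reflections act trivially, which selects the half of $\Lambda^N$ contained in $\rho^Z$. The parity condition on $d$ is the antisymmetry already present in (5). ∎

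For $j\le2$ the vanishing condition is automatic, in agreement with (6). For $N=6,7$ there is one further component, $\Lambda^{N-6}\mathbb C^{2N}=S_2$. Grade the Lie algebra of $E_{N+1}$ by D-particle charge. Its components of charges one and two are $S$ and $S_2$, and the bracket $\Lambda^2S\to S_2$ is nonzero. Since $S\otimes S$ is multiplicity free, this bracket is the projection onto $j=3$, up to scale. Theorem 2 therefore gives an exact sequence

$$
0\to H(\rho)\to\Lambda^2\big(S\otimes\mathbb C[z]\big)\xrightarrow{\ [\,,\,]\ }S_2\otimes\mathbb C[z]\to0 ,\tag{8}
$$

in which $sf\wedge s'f'\mapsto[s,s']\,ff'$. The quantum mechanics thus determines the brackets ${\bf32}\times{\bf32}\to{\bf1}$ of $E_7$ and ${\bf64}\times{\bf64}\to{\bf14}$ of $E_8$. The term $q^2{\rm ch}\,S_2$ in (1) counts the two-particle wave functions that these brackets forbid.

## 3 Arbitrary D-particle number

We will first compactify the fourth complex direction. This expresses (3) in terms of a $GL_n$-equivariant module $P$ associated with a pair of commuting matrices. We will then build $P$ out of modules associated with triangular matrices, for which the cohomology can be computed.

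Several ingredients are borrowed. The passage between three matrices with a potential and two commuting matrices is the Koszul duality of [15]. Ordering induced modules by slope is a Harder–Narasimhan construction, used for commuting matrices by Pădurariu and Toda [16]. Lemma 3 extends a result of Ginzburg [17] by his method. Lemma 4 is modelled on the geometric lemma of Bernstein and Zelevinsky [18], and the reduction to Proposition 1 follows the spirit of Haiman [19]. The step that closes the argument is a conflict between two degree bounds in section 3.4.

### 3.1 Compactifying one direction

For a Lie algebra $\mathfrak h$, let $A_{\mathfrak h}=\mathbb C[Y_1,Y_2]\otimes\Lambda[\eta]$. All three variables take values in $\mathfrak h$, the variable $\eta$ has degree $-1$, and $d\eta=[Y_1,Y_2]$.

A *module* will mean a bounded $G$-equivariant differential graded $A_{\mathfrak g}$-module, considered up to quasi-isomorphism. We write $\mathcal F\le a$ if its cohomology vanishes above degree $a$. This cohomology is supported on the variety of commuting pairs, which is irreducible of dimension $n^2+n$ [20]. The discriminants of $Y_1,Y_2$, again called $\Delta_1,\Delta_2$, commute with all morphisms of modules.

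If a subspace $\mathfrak a\subset\mathfrak g$ satisfies $[\mathfrak a,\mathfrak a]\subset\mathfrak a^\perp$, let $A(\mathfrak a)$ be the quotient of $A_{\mathfrak g}$ in which $Y_1,Y_2\in\mathfrak a$ and $\eta\in\mathfrak a^\perp$. For a representation $\tau$ of $K$, put

$$
P=\big(\mathbb C[G]\otimes A(\mathfrak p)\otimes\tau\big)^K ,
$$

where $A_{\mathfrak g}$ acts through conjugation by $g\in G$. Clearly $P\le0$.

Let $\mathcal W$ be the symmetric trilinear form on triples of matrices with $\mathcal W(Y,Y,Y)=\langle Y_1,[Y_2,Y_3]\rangle$. Write $Y^+$ and $Y^-$ for the symmetric and antisymmetric parts of $Y$. Only terms odd in $Y^-$ contribute to $\mathcal W(Y,Y,Y)$, so this function is the square of

$$
\kappa=\langle Y^-,\partial/\partial\xi\rangle+3\mathcal W(\xi,Y^+,Y^+)+\mathcal W(\xi,Y^-,Y^-).
$$

For a module $\mathcal F$ and a representation $\sigma$ of $K$, we therefore obtain a complex

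$$
\mathcal C_\sigma(\mathcal F)=\big(\mathcal F\otimes\mathbb C[Y_3]\otimes\Lambda[\xi]\otimes\sigma\big)^K,\qquad\text{with differential }\ d-\langle Y_3,\eta\rangle+\kappa .
$$

It is $\mathbb Z$-graded if $Y_3$ has degree 2 and $\xi_1,\xi_2,\xi_3$ have degrees $-1,-1,1$. The filtration by degree in these four variables is finite in each total degree. Hence $\mathcal C_\sigma$ preserves quasi-isomorphisms, exact triangles and increasing unions.

Suppose that $\mathcal F=R\Gamma(A(\mathfrak a_x)\otimes\mathcal V)$, where $\mathfrak a_x$ and $\mathcal V$ are equivariant bundles on a $G$-variety. Multiplication by $\langle Y_3,\eta\rangle$ is the Koszul differential for the condition $Y_3\in\mathfrak a_x$. Projection onto top degree in $\eta$ and restriction to that locus is a chain map, and filtering by degree in $\eta$ shows it to be a quasi-isomorphism. Up to a shift by $\dim\mathfrak a_x^\perp$, the complex $\mathcal C_\sigma(\mathcal F)$ thus computes the $K$-invariant cohomology of

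$$
\mathbb C[\mathfrak a_x^{\,3}]\otimes\Lambda[\xi]\otimes(\det\mathfrak a_x^\perp)^{-1}\otimes\mathcal V\otimes\sigma ,\qquad\text{with differential }\kappa.\tag{9}
$$

**Lemma 2.** *Let $\rho=\sigma\otimes\tau\otimes\det^{n-1}$. After a flat extension of scalars, the cohomology of $\mathcal C_\sigma(P)$ is isomorphic, up to parity, to $H(\rho)$ with scalars extended to power series in the invariants of $B_4$. The isomorphism respects $\Delta_1$ and $\Delta_2$.*

*Proof.* Apply (9) on $G/K$, noting that $\det\mathfrak k=\det^{n-1}$. The variables are $g\in G$ and $B_1,B_2,B_3\in\mathfrak p$, with $Y_i=gB_ig^{-1}$, and the gauge group is $K\times K$.

Extend scalars to power series in the coefficients of the characteristic polynomial of $gg^T-1$. By the Cayley–Hamilton theorem, $B_4=\frac12\log gg^T$ and all power series in $\theta={\rm ad}\,B_4$ are then defined. The new scalars are exactly the power series in the invariants of $B_4$. We have $g=e^{B_4}k$ with $k\in K$, and we use one factor of the gauge group to set $k=1$. The underlying space is now that of (3), with $Y^+=(\cosh\theta)B$ and $Y^-=(\sinh\theta)B$.

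It remains to compare the differentials. Let $x_1,x_2,x_3$ denote $\theta$ acting on the three arguments of $\mathcal W$. After the substitution $\xi\to(\sinh\theta/\theta)\,\xi$,

$$
\kappa=\langle\theta B,\partial/\partial\xi\rangle+\mathcal W(f_1\,\xi\otimes B\otimes B),\qquad f_1=\frac{\sinh x_1}{x_1}\big(3\cosh x_2\cosh x_3+\sinh x_2\sinh x_3\big).
$$

The operator $Q$ has the same form with 3 in place of $f_1$.

Let $f_2,f_3$ be the cyclic permutations of $f_1$, and put $s=x_1+x_2+x_3$. The addition formula gives $\sum x_jf_j=3\sinh s$. Exactness of the Koszul complex of $x_1,x_2,x_3$ then gives

$$
f_j-3\,\frac{\sinh s}{s}=\sum_l\varphi_{jl}\,x_l,\qquad\varphi_{jl}=-\varphi_{lj}.
$$

By averaging, we may take $\varphi$ covariant under permutations. Invariance of $\mathcal W$ sets $s=0$, so $\kappa-Q=2\mathcal W(x_2\varphi_{12}\,\xi\otimes B\otimes B)$. This says that $\kappa=e^\beta Qe^{-\beta}$ with $\beta=\mathcal W(\varphi_{12}\,\xi\otimes\xi\otimes B)$. ∎

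### 3.2 Triangular matrices

For a parabolic subgroup $J$, with Lie algebra $\mathfrak j$ and Levi quotient $\mathfrak l$, define

$$
{\rm Ind}\,\mathcal F=R\Gamma\big(G/J,\ A_{\mathfrak j}\otimes_{A_{\mathfrak l}}\mathcal F\big).
$$

This operation is transitive, by the projection formula. On the flag variety $\mathcal B$, let $\mathfrak b\supset\mathfrak n$ be the bundles of triangular and strictly triangular matrices. For $\nu\in\mathbb Z^n$, let $\mathcal L_\nu$ be the line bundle whose fibre has weight $-\nu$. It is globally generated when $\nu$ is decreasing, by which we mean $\nu_1\ge\dots\ge\nu_n$. Induction from diagonal matrices gives the modules

$$
\mathcal R_\nu=R\Gamma\big(\mathcal B,\ A(\mathfrak b)\otimes\mathcal L_\nu\big).
$$

Ginzburg [17] proved that $\mathcal R_0$ has cohomology only in degree zero, where it is the coordinate ring of the normalized isospectral commuting variety. This ring is Cohen–Macaulay of dimension $n^2+n$, and $\mathfrak S_n$ acts on it by permuting the joint eigenvalues.

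**Lemma 3.** *If $\nu$ is decreasing, then $\mathcal R_\nu\le0$.*

*Proof.* Let $\tilde{\mathfrak g}$ be the total space of $\mathfrak b$, with coordinate $Y_1$. It has dimension $n^2$ and trivial canonical bundle, and it maps to $\mathfrak g\oplus\mathbb C^n$ by $Y_1$ and its ordered eigenvalues.

On $\tilde{\mathfrak g}$, the complex $A(\mathfrak b)$ is the graded symmetric algebra of ${\rm ad}\,Y_1:\mathfrak g/\mathfrak b\to\mathfrak g/\mathfrak n$. This two-term complex is the quotient of the tangent map $T\tilde{\mathfrak g}\to\mathfrak g\oplus\mathbb C^n$ by the acyclic complex $\mathfrak b\to\mathfrak b$. Thus $A(\mathfrak b)$ is quasi-isomorphic to a complex with copies of $\Omega^{n^2-j}$ in degree $-j$. It suffices to show that

$$
H^i(\tilde{\mathfrak g},\Omega^p\otimes\mathcal L_\nu)=0\qquad\text{for }i+p>n^2 .
$$

We use two results of Saito [21]. Projective direct images of Hodge modules commute with the graded de Rham complex. On a projective variety, that complex twisted by an ample line bundle has no cohomology in positive degrees.

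The sections of $\mathcal L_\nu$ define a map $\pi:\tilde{\mathfrak g}\to\mathfrak g\times\mathbb P^m$. It is semismall, because $\tilde{\mathfrak g}\to\mathfrak g$ is. Hence $R\pi_*\mathbb Q[n^2]$ underlies a single Hodge module, whose graded de Rham complexes are $R\pi_*\Omega^p[n^2-p]$. Extend this module to $\mathbb P^{n^2}\times\mathbb P^m$ and apply the vanishing theorem to $\mathcal O(l,1)$. The limit $l\to\infty$ gives the assertion. ∎

**Lemma 4.** *Let $\nu$ be decreasing. Suppose either that $\sigma$ has level at most 3, or that $\nu$ has even entries and $\sigma=V^{\otimes k}\otimes\det^n$ with $k\le n$. Then the cohomology of $\mathcal C_\sigma(\mathcal R_\nu)$ lies in degrees congruent to $\binom n2$ mod 2. As a module over $\Delta_1,\Delta_2$, it is a sum of copies of the polynomial ring on triples of diagonal matrices.*

*Proof.* We use (9) with $\mathfrak a_x=\mathfrak b$, and filter by cohomology with supports in the $K$-orbits of $\mathcal B$. These orbits are indexed by involutions $w\in\mathfrak S_n$: each flag has an adapted basis with $(e_r,e_s)=\delta_{s,w(r)}$ [22].

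Let $T$ be the diagonal torus in this basis, and put $\mathfrak n_+=\mathfrak n\cap\mathfrak p$ and $\mathfrak n_-=\mathfrak n\cap\mathfrak k$. The normal space to the orbit is $\mathfrak n_+^*$. The stabilizer is an extension of $T\cap K$ by a unipotent group with Lie algebra $\mathfrak n_-$. The map $Y\mapsto Y^-$ from $\mathfrak b$ to $\mathfrak k$ has kernel $\mathfrak b\cap\mathfrak p$ and cokernel $\mathfrak n_-^*$.

Filter the contribution of an orbit by order of pole. Each graded piece is the cohomology of the stabilizer acting on a fibre. In the fibre, first take the cohomology of the term $\langle Y^-,\partial/\partial\xi\rangle$ of $\kappa$. This spectral sequence converges because $\kappa$ is homogeneous for $\deg Y=2$, $\deg\xi=-1$, a grading with finite-dimensional pieces. It follows that the orbit contributes nothing if $T\cap K$ has no invariants in

$$
\Lambda\mathfrak n_-^*\otimes\big({\rm Sym}\,\mathfrak n_+^*\otimes\det\mathfrak n_+^*\big)\otimes\mathbb C[(\mathfrak b\cap\mathfrak p)^3]\otimes(\Lambda\mathfrak n_-)^{\otimes3}\otimes\det\mathfrak n^*\otimes\mathcal L_\nu\otimes\sigma .\tag{10}
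$$

Let $w$ have $p\ge1$ two-cycles, and consider the generator $\gamma_r={\rm sign}(w(r)-r)$ of $T\cap K$. The transpose of the matrix unit $E_{rs}$ is $E_{w(s)w(r)}$. So $\mathfrak n_+\oplus\mathfrak n_-$ is spanned by the $E_{rs}$ with $r<s$ and $w(r)>w(s)$, and these have weights $\gamma_r-\gamma_s\ge0$. The weights of $\mathfrak n_+$ are those of $\mathfrak n_-$, together with $p$ weights equal to 2 coming from the $E_{r,w(r)}$. The remaining weights of $\mathfrak n$ cancel in pairs under $(r,s)\mapsto(w(r),w(s))$.

If $a$ is the total weight of $\mathfrak n_-$, the largest weight in (10), leaving out $\sigma$, is therefore

$$
-(a+2p)+3a-(2a+2p)-\sum_{r<w(r)}(\nu_r-\nu_{w(r)})\ \le\ -4p .
$$

A representation of level at most 3 adds at most $3p$, so in the first case there are no invariants.

In the second case the factor $V^{\otimes k}$ adds at most $k$. For each of the $n-2p$ fixed points $r$ of $w$, the reflection in $e_r$ lies in $T\cap K$. It acts by $-1$ on the product of $\mathcal L_\nu$ and all the determinants, including the top power of $(\Lambda\mathfrak n_-)^{\otimes3}$. This sign must be cancelled by a factor $e_r$ in $V^{\otimes k}$, or by a dual root vector with an index $r$. Either choice lowers the weight by one, and no such factor involves two fixed points. An invariant would thus have weight at most $k-4p-(n-2p)<0$, which is impossible.

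Only the open orbit $w=1$ is left. Its stabilizer is $Z$, and the map $\mathfrak b\to\mathfrak k$ is onto, with the diagonal matrices as kernel. Restriction to this kernel at $\xi=0$ is a quasi-isomorphism, which gives the stated result. ∎

### 3.3 Complete quadrics

To decompose $P$ we use the variety $X$ of complete quadrics [23], a smooth projective compactification of $G/\mathbb C^*K$. Its boundary $D$ is a normal crossing divisor with components $D_1,\dots,D_{n-1}$. A subset $I\subset\{1,\dots,n-1\}$ cuts $n$ into blocks $n_j$. The intersection $D_I=\bigcap_{i\in I}D_i$ fibres over the corresponding partial flag variety, with fibre the product of the complete quadrics of the blocks. The closed orbit is $\mathcal B$.

The translates of one affine chart cover $X$. This chart extends the cosets of the matrices $ut$, with $u$ lower unipotent and $t$ diagonal. Its coordinates are $u$ and $y_i=(t_{i+1}/t_i)^2$, and $D_i$ is given by $y_i=0$.

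The conjugates of $\mathfrak k$ and $\mathfrak p$ extend to bundles $\mathfrak k_x$ and $\mathfrak p_x=\mathfrak k_x^\perp$ on $X$. At $u=1$, the first is spanned by

$$
E_{rs}-(t_s/t_r)^2E_{sr},\qquad r<s.\tag{11}
$$

On $D_I$, each of the two is the sum of the nilradical of the parabolic and the corresponding spaces for the blocks. The quotient $\mathfrak g/(\mathfrak k_x+\mathbb C)$ is the logarithmic tangent bundle, so $\det\mathfrak k_x\cong\det\mathfrak p_x\cong\omega_X(D)$.

Now fix an integer $v$. Consider $\tau$-valued functions on $G$ that are homogeneous of degree $v$ and obey $f(gk)=k^{-1}f(g)$. In the chart they have an expansion

$$
f(ut)=\sum_\nu f_\nu(u)\,t^\nu .
$$

Here $f_\nu$ lies in the subspace $\tau_\nu$ on which $Z$ acts by the character $t^\nu$. Put $s_i(\nu)=\nu_1+\dots+\nu_i$. For $c\in\mathbb Z^{n-1}$, let $\mathcal V(c)$ be the sheaf defined by the conditions $s_i(\nu)\le c_i$.

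Multiplication by $y_i$ lowers $s_i$ by two and fixes the other partial sums. So $\mathcal V(c)$ is free on the chart, generated by the terms with every $s_i\in\{c_i,c_i-1\}$. It is also stable under $\mathfrak g$. Indeed, any element of $\mathfrak g$ is a combination, with regular coefficients, of derivatives in $u$, logarithmic derivatives in $t$ and the elements (11). The last act on $f$ by $t_s/t_r$ times a constant matrix, which raises no $s_i$. Hence $\mathcal V(c)$ extends to an equivariant vector bundle on $X$. Put

$$
R(c)=R\Gamma\big(X,\ A(\mathfrak p_x)\otimes\mathcal V(c)\big).
$$

Its cohomology is finitely generated over $\mathbb C[Y_1,Y_2]$, since $X$ is projective. We need two properties of these modules.

The first concerns the boundary. Let $\mathcal V(c)_I$ be the quotient of $\mathcal V(c)$ spanned by the terms with $s_i=c_i$ for all $i\in I$. It is a bundle on $D_I$. By (11), the nilradical acts trivially on it along the standard fibre. There it is the bundle of the same kind for the blocks, with $\tau$ restricted to $\prod O(n_j)$. Decomposing this restriction into products, we obtain

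$$
R\Gamma\big(X,\ A(\mathfrak p_x)\otimes\mathcal V(c)_I\big)={\rm Ind}\Big(\bigoplus R(c^{(1)})\boxtimes R(c^{(2)})\boxtimes\cdots\Big).\tag{12}
$$

The degrees and bounds for the blocks are the differences of the $c_i$, with $c_0=0$ and $c_n=v$. Restriction to the blocks does not increase the level.

The second property is duality. On complexes of $\mathbb C[Y_1,Y_2]$-modules define

$$
\mathbb D=R{\rm Hom}\big(-,\mathbb C[Y_1,Y_2]\big)[n^2-n].
$$

It takes a Cohen–Macaulay module of dimension $n^2+n$ in degree zero to another such module. It takes any finitely generated module whose support has codimension $e$ in the commuting variety to a complex in degrees $\ge e$.

The complex $A(\mathfrak p_x)$ is the Koszul complex of a section of $\mathfrak k_x$ on the total space of $\mathfrak p_x\oplus\mathfrak p_x$. The canonical bundle of that space, multiplied by $\det\mathfrak k_x$, is $\mathcal O(-D)$. Its dimension minus the rank of $\mathfrak k_x$ is $(n^2+n)+(n-1)$. The generators described above show that $\mathcal V(c)^*(-D)$ is the bundle $\mathcal V(-1-c)$ of degree $-v$, since $\tau^*\cong\tau$.

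Let $R_v$ denote $R(c)$ for $c_i=\lfloor iv/n\rfloor$, and let $R'_v$ denote $R(c')$ for $c_i'=\lceil iv/n\rceil-1$. Grothendieck duality then gives

$$
\mathbb DR'_v\simeq R_{-v}[n-1].\tag{13}
$$

### 3.4 Excluding fractional slopes

We can now filter the degree $v$ part $P_v$ of $P$. The open orbit of $X$ is affine, so $P_v$ is the limit of the $R(c)$.

To each exponent $\nu$ attach the least concave function on $[0,n]$ lying above the points $(i,s_i(\nu))$. Only finitely many such functions lie below a given one. We may thus list them as $h_0,h_1,\dots$ in an order that refines the pointwise order, starting from the linear function $h_0$.

The sheaves $\sum_{l\le m}\mathcal V(\lfloor h_l\rfloor)$ form an exhaustive filtration. Its $m$-th quotient is spanned by the terms whose envelope is $h_m$. It therefore equals $\mathcal V(\lfloor h_m\rfloor)_I$, where $I$ is the set of corners of $h_m$. By (12), $P_v$ has a filtration beginning with $R_v$, whose later quotients are sums of modules

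$$
{\rm Ind}\big(R_{v_1}\boxtimes\cdots\boxtimes R_{v_l}\big),\qquad \frac{v_1}{n_1}>\dots>\frac{v_l}{n_l},\quad l\ge2 .\tag{14}
$$

Multiplying $f$ by $\det g$ shifts the slope $v/n$ by one and twists $\tau$ by $\det$. Among integer slopes it is therefore enough to study $v=0$. Write $\mathcal R^+$ and $\mathcal R^-$ for the invariant and alternating parts of $\mathcal R_0\otimes\tau^Z$.

**Proposition 2.** *Let $\tau$ have level at most 2. Then $R_v=0$ unless $n$ divides $v$. For $v=0$, restriction to the closed orbit gives $R_0\simeq\mathcal R^+$.*

*Proof.* The case $n=1$ is immediate, and we proceed by induction on $n$. Let $E=R_v$ if the slope is fractional. If $v=0$, let $E$ be the fibre (the cone shifted by $-1$) of the composite $R_0\to\mathcal R_0\otimes\tau^Z\to\mathcal R^+$. We will show that $E=0$.

*An upper bound.* By induction, a module (14) vanishes unless all its slopes are integers. In that case it is a summand of a sum of copies of $\mathcal R_\nu$, where $\nu$ is the decreasing list of slopes. By Lemma 3 the cone of $R_v\to P_v$ is $\le0$. Since $P_v\le0$, we obtain

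$$
R_v\le1,\qquad E\le1 .
$$

*The dual bound.* Inspection of monomials gives an exact sequence

$$
0\to\mathcal V(c')\to\mathcal V(c)\to\bigoplus_{|I|=1}\mathcal V(c)_I\to\bigoplus_{|I|=2}\mathcal V(c)_I\to\cdots,
$$

where $I$ runs over subsets of $\{i:iv/n\in\mathbb Z\}$. If the slope is fractional, every boundary term (12) vanishes by induction, and $R'_v\simeq E$.

If $v=0$, the term for $I$ is the part of $\mathcal R_0\otimes\tau^Z$ invariant under permutations within the blocks. To see this, note that the action obtained by induction from the blocks agrees with Ginzburg's for generic $Y_1$, where Ind is a sum over invariant flags. The two actions then agree everywhere, since $\mathcal R_0$ is torsion free on the commuting variety.

The boundary terms thus form the equivariant cochain complex of the Coxeter complex of $\mathfrak S_n$, with coefficients in $\mathcal R_0\otimes\tau^Z$. The Coxeter complex is a sphere of dimension $n-2$, whose fundamental class transforms by the sign character. The boundary therefore contributes $\mathcal R^+$ in degree 0 and $\mathcal R^-$ in degree $n-2$. We obtain an exact triangle

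$$
R'_0\to E\to\mathcal R^-[2-n].
$$

Now use (13), the bound $R_{-v}\le1$ and the Cohen–Macaulay property of $\mathcal R^-$. In both cases we find

$$
\mathbb DE\le2-n .
$$

Suppose that the support of $E$ has codimension at least $e$ in the commuting variety. Then $E=\mathbb D\mathbb DE$ has no cohomology below degree $n-2+e$. Together with $E\le1$, this proves that $E=0$ whenever $n+e\ge4$. It remains to check that $e\ge1$ for $n=3$, and that $e\ge2$ for $n=2$.

*The generic point.* Where the centralizer of $Y_1$ has dimension $n$, the map ${\rm ad}\,Y_1:\mathfrak p_x\to\mathfrak k_x$ is onto, by counting dimensions. There the Koszul complex is a resolution, and it simply restricts $Y_2$ to the centralizer.

For generic $Y_1$, which we take diagonal, the locus $\{x:Y_1\in\mathfrak p_x\}$ is smooth and has no component inside $D$. This follows from generic smoothness and a dimension count. The locus is therefore the closure $\overline T$ of the diagonal forms, a toric variety covered by the permutations of the slice $u=1$. The generic fibre of $R_v$ is $R\Gamma(\overline T,\mathcal V(c))$.

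On $\overline T$, the bundle $\mathcal V(c)$ is a sum of line bundles, each obtained by rounding down the divisor of a rational character. Such a line bundle has no higher cohomology, by Demazure's vanishing theorem for nef rational divisors [24]. An exponent of a global section obeys $s_i\le iv/n$ after every permutation, so all its entries equal $v/n$. The fibre is thus zero for fractional slope. For $v=0$ it consists of the constants $\tau^Z$, which restrict to the fibre of $\mathcal R^+$. Hence $e\ge1$.

*The case $n=2$.* Here $X=\mathbb P(\mathfrak{sl}_2)$ and $\mathfrak k_x=\mathcal O(-1)$. If $Y_1$ is not scalar, the locus $Y_1\in\mathfrak p_x$ is a line, and the fibre of $R_v$ is the cohomology of $\mathcal V(c)$ on that line. We may take $v=0$ or $1$. The generators of $\mathcal V(c)$ identify the nonzero bundles that arise from irreducible $\tau$ of level at most 2:

| $\tau$ | $v$ | $\mathcal V(c)$ | restriction to a line |
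|---|---|---|---|
| trivial | 0 | $\mathcal O$ | $\mathcal O$ |
| $\det$ | 0 | $\mathcal O(-1)$ | $\mathcal O(-1)$ |
| charge 1 | 1 | $\mathcal O(-1)^{\oplus2}$ | $\mathcal O(-1)^{\oplus2}$ |
| charge 2 | 0 | $\mathfrak p_x\cap\mathfrak{sl}_2$ | $\mathcal O\oplus\mathcal O(-1)$ |

On this open set, $\mathcal R_0$ is freely generated by 1 and the difference of the eigenvalues of $Y_1$. In the first row the constant section generates $\mathcal R^+$. In the next two rows there is no cohomology, as required. In the last row the section is the traceless part of $Y_1$. It restricts to the eigenvalue difference, which generates $\mathcal R^+$ because the transposition acts on $\tau^Z$ by $-1$.

The same argument applies to $Y_2$. So $E$ is supported where both matrices are scalar, which has codimension four.

We conclude that $E=0$. Finally, for $v=0$ the restriction to the closed orbit does land in $\mathcal R^+$, since it does so generically and $\mathcal R_0$ is torsion free. ∎

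### 3.5 Completing the argument

In case (a) of Theorem 1, absorb $\det^{n-1}$ into $\sigma$, which does not change its level. In case (b) it suffices to treat $\rho=V^{\otimes k}\otimes\det$. We then take $\tau$ trivial and $\sigma=V^{\otimes k}\otimes\det^n$.

By Proposition 2 and (14), $P$ has an exhaustive filtration whose quotients are summands of sums of modules $\mathcal R_\nu$. Each $\nu$ that occurs is decreasing and has $\tau_\nu\ne0$. In case (b) its entries are therefore even. Lemma 4 applies to every quotient.

The resulting cohomology groups all have the same parity, so every connecting homomorphism vanishes. The cohomology of $\mathcal C_\sigma(P)$ is thus built, by extensions and increasing unions, from summands of copies of the polynomial ring on triples of diagonal matrices. That ring has the two injectivity properties of Proposition 1. They are preserved by each of these operations and by flat extension of scalars.

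By Lemma 2, they hold for $H(\rho)$ after completion in the invariants of $B_4$. The two kernels in question are graded by degree in the $B_\alpha$ and bounded below. Such a module vanishes if its completion does, by Nakayama's lemma. This proves Proposition 1, and with it Theorem 1. ∎

## 4 Enhanced symmetry

### 4.1 The lightest states

Place eight D8-branes at distances $m_I\ge0$ from the plane. Then $\rho=\Lambda(V\otimes\mathbb C^8)\otimes\det^\epsilon$ with $\epsilon=0$ or $1$. Exchanging a brane with its image changes $\epsilon$, so we may set $\epsilon=0$ if some brane lies on the plane. Otherwise the two values are the two inequivalent configurations noted in [6].

The positions do not enter the supercharge. They determine the BPS mass through the central term of the algebra. In the normalization of [6], with $M_0$ the bare D-particle mass and $g$ the coupling, a state with $k_I$ quanta of the $I$-th fermionic string has mass

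$$
M=nM_0+g\sum_Im_I\Big(k_I-\frac n2\Big).\tag{15}
$$

Let $M_1$ be the smallest such mass allowed by Gauss' law for $n=1$.

Suppose first that $\epsilon=0$ and that $N$ branes lie on the plane. By (15), $M\ge nM_1$, with equality when $k_I=0$ for every displaced brane. For $N\le5$ these states are given by (6). At $M_1=0$ the multiplets in $S$, together with their antiparticles, complete $SO(2N)\times U(1)$ to $E_{N+1}$.

Suppose next that $\epsilon=1$ and that all the branes are displaced, with $N$ of them at the smallest distance. Now (15) alone would allow masses below $nM_1$. These require fewer than $n$ strings, and by (7) such sectors contain no BPS states. Equality holds when exactly $n$ strings end on the nearest branes, and (7) again gives a Fock space. At $M_1=0$ the multiplets in $\mathbb C^N$ and their antiparticles enlarge $SU(N)\times U(1)$ to $SU(N+1)$. For $N=8$ this is the $SU(9)$ point of [6].

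We have thus shown the following, for every $n$ and every arrangement with at most five D8-branes on the plane. BPS states of charge $n$ have mass at least $nM_1$. Those of mass $nM_1$ are precisely the $n$-particle states of the lightest multiplets of charge one. No additional state becomes massless before or at the point of enhancement, in agreement with the heterotic spectrum.

### 4.2 The remaining points

With six or seven D8-branes on the plane, our result is the sequence (8) for $n=2$. Equations (6) and (8) have a common description. Each is the charge $n$ part of the Lie algebra homology of $(S\oplus S_2)\otimes\mathbb C[z]$, where $S\oplus S_2$ is the subalgebra of $E_{N+1}$ of positive charge. The Euler characteristic of that homology is (1).

We conjecture that this description holds for $N=6,7$ and all $n$, but we have not proved it for $n\ge3$. Our argument stops there because Proposition 2 requires level at most 2 and Lemma 4 requires level at most 3. Theorem 2 shows that their sum cannot be increased. The enhancements that involve both orientifold planes require winding strings and are not treated here.
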